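\documentclass[12pt,journal,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\mat}[1]{\mathbb{#1}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\Es}{E_\mathrm{s}}
\newcommand{\IBI}{\mathsf{I}^\mathrm{BI}_\Omega}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\title{On the Hypercube Theorem for BICM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and self-contained proof is given of the theorem of Agrell and
Alvarado that bit-interleaved coded modulation (BICM) with equally likely
symbols reaches the Shannon limit $-1.59$~dB exactly when the labeled
alphabet is a linear projection of a hypercube. The symbols that share a bit
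value are replaced by their centroid, and the resulting error is bounded by
Jensen's inequality and one Gaussian integral. The theorem then follows by
expanding a square. No asymptotic expansion of mutual information is quoted
and no transform is used. The same proof covers nonuniform bit probabilities,
requires only a second moment of the fading, and gives an explicit error bound
at every signal-to-noise ratio. The known consequences for pulse amplitude
modulation (PAM), quadrature amplitude modulation (QAM), and phase shift
keying (PSK) also receive short proofs.
\end{abstract}

\section{Introduction}

Bit-interleaved coded modulation (BICM) was proposed by Zehavi \cite{Zehavi}
and put on an information-theoretic footing by Caire \emph{et al.}
\cite{Caire}. Its receiver treats the bits of a symbol separately, which may
cost energy even when the signal-to-noise ratio (SNR) tends to zero. Martinez
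\emph{et al.} \cite{Martinez} computed this cost and found that Gray-labeled
PAM with four or more points misses the Shannon limit (SL). Stierstorfer and
Fischer \cite{Stierstorfer} observed that the natural binary code (NBC)
removes the loss. Constellations that reach the SL are called first-order
optimal (FOO). For uniform inputs they were determined by Agrell and Alvarado
\cite[Theorem~12]{AA}: they are the linear projections of a hypercube.

The proof in \cite{AA} has three stages. First, the BICM capacity is written
as a combination of coded modulation capacities. Second, each of these is
expanded by a theorem of Prelov and Verd\'u \cite[Theorem~3]{Prelov}, which
carries the analytic difficulty and requires a tail condition on the fading.
Third, the labeling is reduced to the NBC, and the first-order coefficient is
analyzed by the Hadamard transform and Parseval's identity. The second stage
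can be based instead on a first-order expansion such as
\cite[Theorem~4]{Verdu} or \cite[Lemma~1]{Guo}, but this again needs a proof
of its own. The extension to nonuniform bit probabilities in \cite{Shaping}
introduces a second transform, which reduces that case to the uniform one.
Recently, Zeitz \emph{et al.} \cite{Zeitz} obtained the hypercube condition
for a receiver with one-bit quantization, also starting from coded modulation
capacities.

In this paper, we prove the theorem directly from the definition of the BICM
capacity. The idea is that a cluster of points observed in strong noise is
almost indistinguishable from its centroid, so that each bit effectively sees
a two-point alphabet. The whole proof consists of Lemma~\ref{lem:centroid} and
Theorems~\ref{th:alpha} and~\ref{th:cube}. Its only tools are Jensen's
inequality and dominated convergence, and it yields the characterizations in
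\cite{AA} and \cite{Shaping} at the same time.

Several ingredients are known. The formula for the first-order coefficient is
equivalent to \cite[Theorem~9]{AA}, which extends \cite[Theorem~2]{Martinez}.
Comparing the channel output with a Gaussian reference is a standard step at
low SNR \cite{Verdu,Guo}. The integral in Lemma~\ref{lem:centroid} is the
chi-square calculation for Gaussian mixtures familiar from hypothesis testing
\cite{Ingster}, and Wu and Verd\'u \cite{Wu} used chi-square bounds to study
the capacity loss of finite alphabets. The final step is the equality case of
Bessel's inequality, and the quantity it measures is closely related to the
linearity index of Knagenhjelm and Agrell \cite{Knagenhjelm}. Our contribution
is the short route through these ideas. None of the cited results is used in
the proofs.

\section{Preliminaries}

\subsection{Notation Convention}

Boldface letters are row vectors and blackboard bold letters are matrices. The
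inner product is $\ip{\cdot}{\cdot}$, the Euclidean norm is $\|\cdot\|$, and
the element-wise product is $\circ$. Expectation is written $\E$. Information
is measured in nats.

\subsection{Constellations and Input Distributions}

Let $M=2^m$. A \emph{constellation} $\Omega=[\mat{X},\mat{L},\mat{P}]$ has
three parts. The \emph{input alphabet} $\mat{X}$ has rows
$\mb{x}_0,\ldots,\mb{x}_{M-1}\in\mathbb{R}^N$, which need not be distinct. The
\emph{labeling} $\mat{L}$ has as its rows the $M$ binary words
$\mb{c}_i=[c_{i,0},\ldots,c_{i,m-1}]$, in any order. The \emph{input
distribution} $\mat{P}$ is that of a word $\mb{C}=[C_0,\ldots,C_{m-1}]$ of
independent bits with $0<\Pr\{C_k=0\}<1$. The uniform distribution is denoted
by $\mat{U}_M$. The transmitted symbol is $\mb{X}=\mb{x}_i$ when
$\mb{C}=\mb{c}_i$. We assume that $\Es\triangleq\E\|\mb{X}\|^2>0$, and we let
$d\triangleq\max_{i,j}\|\mb{x}_i-\mb{x}_j\|$.

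The matrix $\mat{Q}(\mat{L})$ has entries $q_{i,k}\triangleq(-1)^{c_{i,k}}$,
so its rows are the vertices of the hypercube $[-1,1]^m$.\footnote{In
\cite{AA} the columns are listed in the opposite order. This only reorders the
rows of $\mat{V}$ in \eqref{eq:cube}.} Let $S_k$ be the random variable
$(-1)^{C_k}$, centered and divided by its standard deviation. Then
\begin{align}\label{eq:ortho}
\E[S_k]=0,\qquad \E[S_k^2]=1,\qquad \E[S_kS_l]=0\quad(k\neq l).
\end{align}
For $\mat{P}=\mat{U}_M$, we simply have $S_k=(-1)^{C_k}$.

Define $\mb{\mu}\triangleq\E[\mb{X}]$ and $\mb{v}_k\triangleq\E[S_k\mb{X}]$.
The centroid of the symbols that agree with the transmitted one in bit $k$ is
\begin{align}\label{eq:centroid}
\bar{\mb{X}}_k\triangleq\E[\mb{X}\,|\,C_k]=\mb{\mu}+S_k\mb{v}_k.
\end{align}
Indeed, every function of the bit $C_k$ has the form $\mb{a}+S_k\mb{b}$, and
averaging against $1$ and $S_k$ gives $\mb{a}=\mb{\mu}$ and $\mb{b}=\mb{v}_k$.

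\subsection{System Model}

The channel output is $\mb{Y}=\mb{H}\circ\mb{X}+\mb{Z}$, where $\mb{C}$,
$\mb{H}$, and $\mb{Z}$ are independent and the noise $\mb{Z}$ has the density
\begin{align*}
g(\mb{z})\triangleq(\pi N_0)^{-N/2}\exp(-\|\mb{z}\|^2/N_0).
\end{align*}
The receiver knows $\mb{H}$. The components of $\mb{H}$ may be dependent, and
we assume only that they have a common second moment $0<\E[H^2]<\infty$. Hence
$\E\|\mb{H}\circ\mb{v}\|^2=\E[H^2]\|\mb{v}\|^2$ for every fixed $\mb{v}$. The
nonfading channel is the case $\mb{H}=[1,\ldots,1]$.

The SNR is $\SNR\triangleq\E[H^2]\Es/N_0$, and it is varied through $N_0$. The
\emph{BICM capacity} and its first-order coefficient are
\begin{align*}
\IBI(\SNR)\triangleq\sum_{k=0}^{m-1}I(C_k;\mb{Y}\,|\,\mb{H}),\qquad
\alpha_\Omega\triangleq\lim_{\SNR\to0^+}\frac{\IBI(\SNR)}{\SNR}.
\end{align*}
The existence of the limit is part of Theorem~\ref{th:alpha}. As $\SNR\to0$,
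the received energy per information bit, divided by $N_0$, tends to
$(\ln2)/\alpha_\Omega$. The SL is $\ln2$, or $-1.59$~dB, so $\Omega$ is called
\emph{FOO} if $\alpha_\Omega=1$. In bits, this is the condition
$\alpha=\log_2\mathrm{e}$ of \cite{AA}.

\section{The BICM Capacity at Low SNR}

In this section, we bound the error made by replacing a cluster of points by
its centroid, and we apply the bound to each bit.

\subsection{A Cluster and Its Centroid}

Let $\psi(t)\triangleq\ln\cosh t$. Since $\psi(0)=0$ and
$\psi'(t)=\tanh t\leq\min\{1,t\}$ for $t\geq0$,
\begin{align}\label{eq:psi}
0\leq\psi(t)\leq\min\{t,\,t^2/2\},\qquad t\geq0.
\end{align}

\begin{lemma}[Centroid approximation]\label{lem:centroid}
Let $\mb{A}$ be independent of $\mb{Z}$ and take finitely many values, all
within distance $r$ of $\E[\mb{A}]$. If $p$ is the density of
$\mb{Y}=\mb{A}+\mb{Z}$, then
\begin{align*}
0\leq\E\left[\ln\frac{p(\mb{Y})}{g(\mb{Y}-\E[\mb{A}])}\right]
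\leq\psi\left(\frac{2r^2}{N_0}\right).
\end{align*}
\end{lemma}

\begin{IEEEproof}
We may assume that $r>0$ and, after a translation, that $\E[\mb{A}]=\mb{0}$.
The expectation is a relative entropy and hence nonnegative. Let $\mb{A}'$ be
an independent copy of $\mb{A}$, so that
$p(\mb{y})^2=\E[g(\mb{y}-\mb{A})g(\mb{y}-\mb{A}')]$. Completing the square
gives
\begin{align*}
\frac{g(\mb{y}-\mb{A})\,g(\mb{y}-\mb{A}')}{g(\mb{y})}
=g(\mb{y}-\mb{A}-\mb{A}')\,\mathrm{e}^{W},\qquad
W\triangleq\frac{2\ip{\mb{A}}{\mb{A}'}}{N_0}.
\end{align*}
By Jensen's inequality, therefore,
\begin{align*}
\E\left[\ln\frac{p(\mb{Y})}{g(\mb{Y})}\right]
\leq\ln\int\frac{p(\mb{y})^2}{g(\mb{y})}\,d\mb{y}=\ln\E[\mathrm{e}^{W}].
\end{align*}
Here $\E[W]=0$ and $|W|\leq t\triangleq2r^2/N_0$. On $[-t,t]$ the exponential
lies below its chord, i.e., $\mathrm{e}^{W}\leq\cosh t+(W/t)\sinh t$. Thus
$\E[\mathrm{e}^{W}]\leq\cosh t$.
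\end{IEEEproof}

\subsection{First-Order Asymptotics}

\begin{theorem}[Coefficient $\alpha_\Omega$]\label{th:alpha}
For every constellation and every $N_0>0$,
\begin{align}\label{eq:bound}
\left|\IBI(\SNR)-\frac{\SNR}{\Es}\sum_{k=0}^{m-1}\|\mb{v}_k\|^2\right|
\leq m\,\E\left[\psi\left(\frac{2d^2\|\mb{H}\|^2}{N_0}\right)\right].
\end{align}
Consequently,
\begin{align}\label{eq:alpha}
\alpha_\Omega=\frac{1}{\Es}\sum_{k=0}^{m-1}\|\mb{v}_k\|^2.
\end{align}
\end{theorem}

\begin{IEEEproof}
Fix $k$ and condition on $\mb{H}=\mb{h}$. Let $p(\mb{y})$ and $p(\mb{y}|C_k)$
be the output densities without and with conditioning on $C_k$. Then
$I(C_k;\mb{Y}\,|\,\mb{H}=\mb{h})$ is the mean of
\begin{align}\label{eq:split}
\ln\frac{p(\mb{Y}|C_k)}{p(\mb{Y})}
=\ln\frac{g(\mb{Y}-\mb{h}\circ\bar{\mb{X}}_k)}{g(\mb{Y}-\mb{h}\circ\mb{\mu})}
+\ln\frac{p(\mb{Y}|C_k)}{g(\mb{Y}-\mb{h}\circ\bar{\mb{X}}_k)}
-\ln\frac{p(\mb{Y})}{g(\mb{Y}-\mb{h}\circ\mb{\mu})}.
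\end{align}
Put $\mb{R}\triangleq\mb{Y}-\mb{h}\circ\bar{\mb{X}}_k$. By
\eqref{eq:centroid}, the first logarithm on the right equals
\begin{align*}
\frac{\|\mb{R}+S_k\,\mb{h}\circ\mb{v}_k\|^2-\|\mb{R}\|^2}{N_0}.
\end{align*}
Its mean is $\|\mb{h}\circ\mb{v}_k\|^2/N_0$, because
$\E[\mb{R}\,|\,C_k]=\mb{0}$ and $\E[S_k^2]=1$.

For the other two logarithms, apply Lemma~\ref{lem:centroid} to
$\mb{A}=\mb{h}\circ\mb{X}$, with and without conditioning on $C_k$. We can
take $r=d\|\mb{h}\|$, since every symbol is within distance $d$ of every
weighted average of symbols. Both means lie in
$[0,\psi(2d^2\|\mb{h}\|^2/N_0)]$, and hence
\begin{align*}
\left|I(C_k;\mb{Y}\,|\,\mb{H}=\mb{h})
-\frac{\|\mb{h}\circ\mb{v}_k\|^2}{N_0}\right|
\leq\psi\left(\frac{2d^2\|\mb{h}\|^2}{N_0}\right).
\end{align*}
Averaging over $\mb{H}$ and summing over $k$ gives \eqref{eq:bound}.

By \eqref{eq:psi}, $N_0\,\psi(2d^2\|\mb{H}\|^2/N_0)$ tends to zero as
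$N_0\to\infty$ and never exceeds the integrable variable $2d^2\|\mb{H}\|^2$.
By dominated convergence, the right-hand side of \eqref{eq:bound} is
$o(\SNR)$, which proves \eqref{eq:alpha}.
\end{IEEEproof}

In \cite{AA}, the expansion is stated with the remainder $O(\SNR^2)$, under
the assumption that $\Pr\{\|\mb{H}\|^2>\Delta\}\leq\exp(-\Delta^\omega)$ for
some $\omega>0$ and all large $\Delta$. This is contained in \eqref{eq:bound}.
The assumption implies $\E\|\mb{H}\|^4<\infty$, and by \eqref{eq:psi} the
right-hand side of \eqref{eq:bound} is at most $2md^4\,\E\|\mb{H}\|^4/N_0^2$.

\section{First-Order Optimal Constellations}

\subsection{The Hypercube Theorem}

By \eqref{eq:alpha}, $\alpha_\Omega$ is the fraction of the energy of $\mb{X}$
that lies along the orthonormal variables $S_k$. The main theorem describes
when this is all of the energy.

\begin{theorem}[Hypercube theorem]\label{th:cube}
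A constellation is FOO if and only if
$\mb{X}=\sum_{k=0}^{m-1}S_k\mb{w}_k$ for some fixed vectors
$\mb{w}_0,\ldots,\mb{w}_{m-1}\in\mathbb{R}^N$. In particular,
$[\mat{X},\mat{L},\mat{U}_M]$ is FOO if and only if
\begin{align}\label{eq:cube}
\mat{X}=\mat{Q}(\mat{L})\mat{V}
\end{align}
for some $m\times N$ matrix $\mat{V}$.
\end{theorem}

\begin{IEEEproof}
For any vectors $\mb{w}_k$, \eqref{eq:ortho} and \eqref{eq:alpha} give
\begin{align}
\E\Bigl\|\mb{X}-\sum_kS_k\mb{w}_k\Bigr\|^2
&=\Es-2\sum_k\ip{\mb{v}_k}{\mb{w}_k}+\sum_k\|\mb{w}_k\|^2\nonumber\\
&=(1-\alpha_\Omega)\Es+\sum_k\|\mb{w}_k-\mb{v}_k\|^2.\label{eq:square}
\end{align}
The minimum of the left-hand side is thus $(1-\alpha_\Omega)\Es$, attained at
$\mb{w}_k=\mb{v}_k$. It is zero if and only if $\alpha_\Omega=1$. Since every
label has positive probability, this proves the first statement. For
$\mat{P}=\mat{U}_M$, the condition reads $\mb{x}_i=\sum_kq_{i,k}\mb{w}_k$ for
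all $i$, which is \eqref{eq:cube} with the $\mb{w}_k$ as the rows of
$\mat{V}$.
\end{IEEEproof}

This completes the proof of \cite[Theorem~12]{AA}. Identity \eqref{eq:square}
also explains the loss of a constellation that is not FOO: $1-\alpha_\Omega$
is the relative mean-square error of the best linear fit.

\begin{example}[Gray-labeled 4-PAM]
Let the equally likely points $-3,-1,1,3$ carry the labels $00,01,11,10$. Then
$v_0=-2$ and $v_1=0$, so the best linear fit is $-2,-2,2,2$. Every point is
missed by $1$ and $\Es=5$. Hence $\alpha_\Omega=4/5$, as found in
\cite{Martinez}.
\end{example}

The characterization in \cite{Shaping} is another reading of the same theorem.

\begin{corollary}[Probabilistic shaping]
A constellation $[\mat{X},\mat{L},\mat{P}]$ is FOO if and only if
$\E[\mb{X}]=\mb{0}$ and some translate of the input alphabet has the form
\eqref{eq:cube}.
\end{corollary}

\begin{IEEEproof}
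By the definition of $S_k$, the sums $\sum_kS_k\mb{w}_k$ are exactly the
zero-mean affine functions of $(-1)^{C_0},\ldots,(-1)^{C_{m-1}}$.
\end{IEEEproof}

\subsection{PAM, QAM, and PSK Input Alphabets}

We finally rederive the conclusions of \cite{AA} for the standard alphabets,
with $\mat{P}=\mat{U}_M$. The $M$-PAM alphabet is $x_i=2i-M+1$. For $M=M'M''$,
the $(M'\times M'')$-QAM alphabet is
\begin{align*}
\mb{x}_{M''l+j}=[2l-M'+1,\;2j-M''+1],\qquad 0\leq l<M',\quad 0\leq j<M''.
\end{align*}
The NBC is the labeling for which $i=\sum_kc_{i,k}2^{m-1-k}$. In \cite{AA},
QAM is handled by a general theorem on product alphabets. Here it is enough to
project QAM onto PAM.

\begin{corollary}[PAM and QAM]
An equally likely PAM or QAM alphabet is FOO if and only if $\mat{L}$ is the
NBC, up to permutations and inversions of its columns.
\end{corollary}

\begin{IEEEproof}
These column operations preserve \eqref{eq:cube}, as they only permute and
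negate rows of $\mat{V}$. For the NBC,
$2i-M+1=-\sum_kq_{i,k}2^{m-1-k}$, which is \eqref{eq:cube} for PAM. The same
identity applies to each coordinate of QAM, because the binary digits of
$M''l+j$ are those of $l$ followed by those of $j$.

For the converse, note that the linear map $[x',x'']\mapsto M''x'+x''$ takes
the $i$th QAM point to the $i$th $M$-PAM point. A labeling that satisfies
\eqref{eq:cube} for QAM thus satisfies it for PAM, and only PAM needs to be
considered. After inverting columns, we have $x_i=\sum_k(2c_{i,k}-1)u_k$ with
all $u_k\geq0$. The smallest point is $-\sum_ku_k=1-M$, so
$i=\sum_kc_{i,k}u_k$. The subset sums of the weights $u_k$ are therefore
$0,\ldots,M-1$, each occurring once.

Suppose that $0\leq n<m$ and that $n$ of the weights are $1,2,\ldots,2^{n-1}$.
Their subset sums use up $0,\ldots,2^n-1$, so every other weight is at least
$2^n$. The subset with sum $2^n$ must contain one of these other weights,
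which then equals $2^n$. By induction, the weights are $1,2,\ldots,2^{m-1}$ in
some order, and $\mat{L}$ is a column permutation of the NBC.
\end{IEEEproof}

\begin{corollary}[Constant energy and PSK]
If an FOO constellation consists of distinct, equally likely points of equal
energy, then $\mb{v}_0,\ldots,\mb{v}_{m-1}$ are nonzero and orthogonal. Hence
$M\leq2^N$, and no labeling makes $M$-PSK FOO for $M>4$.
\end{corollary}

\begin{IEEEproof}
By \eqref{eq:square}, $\mb{X}=\sum_kS_k\mb{v}_k$, where the $S_k$ are
independent uniform signs. No $\mb{v}_k$ vanishes, since the points are
distinct. For $k\neq l$, expanding $\|\mb{X}\|^2$ gives
$2\ip{\mb{v}_k}{\mb{v}_l}=\E[S_kS_l\|\mb{X}\|^2]=\Es\,\E[S_kS_l]=0$. Thus
$m\leq N$, and $N=2$ for PSK.
\end{IEEEproof}

\section{Conclusions}

The hypercube theorem was derived from two facts. At low SNR, each bit sees
only the centroids of its two subsets of the alphabet. These centroids account
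for all of the transmitted energy exactly when the symbol is a linear function
of the centered bits. The first fact takes one Gaussian integral and the
second takes one expansion of a square. The argument is the same for every
dimension, labeling, and choice of bit probabilities, with or without fading.

\end{document}
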